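\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\img}{im}

\begin{document}

\title[Zigzags and the computability of Serre quotients]
{Zigzags and the computability of Serre quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Barakat and Lange-Hegermann proved that the Serre quotient of a constructively
  Abelian category by a decidable thick subcategory is constructively Abelian.
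  We give a short proof starting from the definition of the quotient.
  It rests on one lemma about one pullback square, and it does not assume that
  the quotient is Abelian.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short account of how to compute in a Serre quotient $\A/\C$.
An Abelian category is \textbf{constructively Abelian} if it comes with algorithms
for all the constructions and decisions that its axioms call for; they are listed
in Appendix~\ref{sec:axioms}.
The main difficulty is that a lift which exists in $\A/\C$ need not exist in $\A$,
so that the algorithms of $\A$ cannot simply be reused.

We reprove the following theorem of Barakat and Lange-Hegermann.

\begin{theorem}[{\cite[Theorem~1.1]{BL}}] \label{thm:main}
  If $\C$ is a thick subcategory of a constructively Abelian category $\A$ and
  membership of objects in $\C$ is decidable, then $\A/\C$ is constructively Abelian.
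\end{theorem}

Its applications to coherent sheaves on projective spaces and on smooth toric
varieties \cite[Theorems~1.2 and~1.3]{BL} use only this statement, and we do not
repeat them.

In Section~\ref{sec:zigzags} we store the morphisms of $\A/\C$ as zigzags and prove
the Division Lemma, which says when one side of a pullback square in $\A$ becomes
invertible in $\A/\C$.
In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.
The lemma is applied three times: to shorten a zigzag to a fraction, to lift along
a kernel, and to lift along a mono.
Zigzags are self-dual, so cokernels and colifts need no separate argument.
Like \cite{BL}, the main text takes the definition of $\A/\C$ as a category for
granted. Appendix~\ref{sec:category} checks this as well, so that the paper as a
whole depends only on elementary facts about Abelian categories.

The proof in \cite{BL} builds a category of $3$-arrow generalized morphisms,
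enriches it over commutative inverse monoids, determines the zeroid of a
subcategory, identifies the resulting factor category with $\A/\C$, and proves a
lifting lemma for $3$-arrows.
Generalized morphisms also underlie the later treatment by Gutsche \cite{Gut} and the
software \textsc{Cap} \cite{CAP}, where they may be stored as spans or cospans; see
Posur \cite{Pos} for the calculus of spans.
The classical alternative is the calculus of fractions
\cite[I.2--3]{GZ}, \cite[Tag~02MS]{Stacks}.
There one checks the axioms of a multiplicative system, defines an equivalence
relation on fractions, shows that composition and addition respect it, and proves
that the localization is exact and Abelian; the algorithms then have to be extracted
from these proofs.
Our proof needs neither generalized morphisms nor the general theory of fractions.
Every algorithm is verified by an equation in $\A/\C$ itself, and the Ore condition,
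the universal property of kernels and the normality of monos all come from the same
lemma.

What is new here is this arrangement of the proof; its ingredients have precedents.
Zigzags are those of Gabriel and Zisman \cite[I.1]{GZ}, and shortening them by
pullbacks is the usual Ore argument.
Lemma~\ref{lemm:rules} and the formula for kernels go back to Gabriel
\cite[III.1]{Gab}; see also \cite[\S1.2]{CK}.
The hypotheses of the Division Lemma are those of the Lifting Lemma
\cite[Lemma~3.2]{BL}, restricted to morphisms of $\A$, and lifting by composing with
a reversed arrow is familiar from generalized morphisms \cite{Gut,Pos}.
Self-duality is also a feature of the $3$-arrow calculi of \cite{BL} and of
Thomas \cite{Tho}.
We make no claim about running times.

\medskip
\textbf{Convention:} Morphisms are composed from left to right, so $fg$ means first
$f$, then $g$. For a morphism $f$ of $\A$ we write $k_f$ for its kernel mono and
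$c_f$ for its cokernel epi.

\section{Zigzags and fractions} \label{sec:zigzags}

In this section we fix the data structure and prove the lemma on which the
algorithms rest.
Throughout, $\A$ is constructively Abelian and $\C$ is \textbf{thick}, that is, full,
non-empty, and closed under subobjects, factor objects and extensions.
Let $\Sigma$ be the class of $\A$-morphisms whose kernel and cokernel lie in $\C$.

\subsection{Preliminaries}

The \textbf{Serre quotient} $\A/\C$ is the following pre-additive category
\cite[III.1]{Gab}. Its objects are those of $\A$, and
\begin{equation} \label{eq:hom}
  \Hom_{\A/\C}(M,N) := \varinjlim \Hom_\A(M',N/N'),
\end{equation}
where the colimit runs over the directed set of pairs of subobjects $M' \leq M$,
$N' \leq N$ with $M/M', N' \in \C$.
The classes of $f: L' \to M/M_0$ and $g: M_1 \to N/N'$ compose to the class of the
induced morphism
\begin{equation} \label{eq:comp}
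  f^{-1}\Big(\frac{M_1+M_0}{M_0}\Big) \xrightarrow{\ f'\ }
  \frac{M_1+M_0}{M_0} \cong \frac{M_1}{M_1 \cap M_0}
  \xrightarrow{\ g'\ } \frac{N/N'}{g(M_1 \cap M_0)} .
\end{equation}
Sending $f: M \to N$ to its class $\bar f \in \Hom_{\A/\C}(M,N)$ is an additive
functor $\A \to \A/\C$.

\begin{lemm} \label{lemm:rules}
  \mbox{}
  \begin{enumerate}
    \item[(i)] $\bar f = 0$ if and only if $\img f \in \C$.
    \item[(ii)] $\bar s$ is invertible if and only if $s \in \Sigma$.
      In particular, $\Sigma$ is closed under composition.
    \item[(iii)] The class of $f: M' \to N/N'$ in \eqref{eq:hom} is
      $\bar\imath^{-1} \bar f \bar\jmath^{-1}$, where
      $\imath: M' \hookrightarrow M$ and $\jmath: N \twoheadrightarrow N/N'$ are the
      canonical morphisms.
  \end{enumerate}
\end{lemm}
\begin{proof}
  For $f: M \to N$ the equation $\bar f = 0$ says that $f(M') \leq N'$ for some index
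  $(M',N')$. In that case $f(M') \in \C$ and $\img f / f(M')$ is a factor object of
  $M/M'$, so $\img f \in \C$. For the converse take the index $(M, \img f)$.
  This proves (i).

  By \eqref{eq:comp}, the class of $1_{M'}$ in $\Hom_{\A/\C}(M,M')$ is inverse to
  $\bar\imath$, the class of $1_{N/N'}$ in $\Hom_{\A/\C}(N/N',N)$ is inverse to
  $\bar\jmath$, and the class $\varphi$ of $f: M' \to N/N'$ satisfies
  $\bar\imath \varphi \bar\jmath = \bar f$. This proves (iii).
  Every $s \in \Sigma$ is an epi of the form $\jmath$ followed by a mono of the form
  $\imath$, so $\bar s$ is invertible.
  Conversely, if $\bar s$ is invertible, then $\bar k_s = 0$ and $\bar c_s = 0$, and
  $s \in \Sigma$ by (i).
\end{proof}

The proof of Theorem~\ref{thm:main} uses \eqref{eq:hom} and \eqref{eq:comp} only
through this lemma.

\subsection{Zigzags}

\begin{defn}
  A \textbf{zigzag} from $M$ to $N$ consists of objects
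  $M = X_0, X_1, \ldots, X_n = N$ with $n \geq 1$ and, for each $1 \leq r \leq n$,
  either a \textbf{forward arrow} $f: X_{r-1} \to X_r$ in $\A$ or a
  \textbf{backward arrow} $s: X_r \to X_{r-1}$ in $\Sigma$.
  It represents the composite in $\A/\C$ of the corresponding morphisms $\bar f$ and
  $\bar s^{-1}$.
  A \textbf{fraction} is a zigzag of the form $\bar s^{-1} \bar f$.
\end{defn}

By Lemma~\ref{lemm:rules}(iii), a representative of an element of \eqref{eq:hom} is a
zigzag of length $3$. So all morphisms of $\A/\C$ are represented by zigzags, and our
algorithms take and return morphisms in this form.

\begin{rmrk}[Duality] \label{rmrk:duality}
  The category $\A^{\mathrm{op}}$ is constructively Abelian
  (Appendix~\ref{sec:axioms}). Thickness, the class $\Sigma$ and
  Lemma~\ref{lemm:rules} are self-dual, and a zigzag in $\A$ read from right to left
  is a zigzag in $\A^{\mathrm{op}}$. Hence each algorithm below, together with its
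  proof, may be applied to the functor $\A^{\mathrm{op}} \to (\A/\C)^{\mathrm{op}}$,
  and this gives the dual algorithm for $\A/\C$.
\end{rmrk}

\subsection{The Division Lemma}

The pullback of two $\A$-morphisms $f: L \to M$ and $g: K \to M$ is computable,
being the kernel of $\pi_1 f - \pi_2 g: L \oplus K \to M$.

\begin{lemm}[Division Lemma] \label{lemm:division}
  Let $L \xleftarrow{p} P \xrightarrow{q} K$ be the pullback of $f$ and $g$.
  If $\ker g \in \C$ and $\bar f \bar c_g = 0$, then $p \in \Sigma$, and the fraction
  $f/g := \bar p^{-1} \bar q$ satisfies
  \[
    (f/g)\, \bar g = \bar f .
  \]
\end{lemm}
\begin{proof}
  Opposite sides of a pullback square have isomorphic kernels, so
  $\ker p \cong \ker g \in \C$.
  Epis in $\A$ are stable under pullback, so
  $\img p = f^{-1}(\img g) = \ker(f c_g)$.
  Thus $\coker p \cong \img(f c_g)$, which lies in $\C$ by
  Lemma~\ref{lemm:rules}(i).
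  The equation follows from $pf = qg$.
\end{proof}

\begin{coro} \label{coro:fraction}
  From any zigzag one can compute a fraction representing the same morphism.
\end{coro}
\begin{proof}
  Start with $\bar 1^{-1} \bar 1$ and absorb the arrows one at a time into the current
  fraction $\bar s^{-1} \bar f$.
  A forward arrow $g$ gives $\bar s^{-1}\, \overline{fg}$.
  A backward arrow $g \in \Sigma$ has $\ker g \in \C$ and $\bar c_g = 0$.
  The Division Lemma then gives $\bar f \bar g^{-1} = \bar p^{-1} \bar q$, and the new
  fraction is $\overline{ps}^{\,-1} \bar q$.
\end{proof}

\section{The computability of $\A/\C$} \label{sec:proof}

In this section we supply the items (a)--(q) of Definition~\ref{defn:constructive}
for $\A/\C$ and verify their universal properties.
To ``write'' a morphism as a fraction means to apply Corollary~\ref{coro:fraction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
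\mbox{}

\smallskip\noindent
\textbf{Identities, composition and membership} (a)--(c).
The identity of $M$ is $\bar 1_M$, and zigzags are composed by concatenation.
To decide whether given data form a zigzag from $M$ to $N$, test whether each arrow
lies in the required $\Hom$-set of $\A$ and whether the kernel and cokernel of each
backward arrow lie in $\C$.

\smallskip\noindent
\textbf{Equality and the additive structure} (d)--(k).
An additive functor preserves zero morphisms, zero objects, and direct sums with
their projections, so we take these from $\A$.
Given $\varphi$ and $\psi$ with the same source, write
$\varphi = \bar s^{-1} \bar f$ and then $\bar s \psi = \bar t^{-1} \bar g$.
With $u := ts$ we have $\varphi = \bar u^{-1}\, \overline{tf}$ and
$\psi = \bar u^{-1} \bar g$.
Hence the pairing and, if the targets agree, the sum and difference are
\[
  \{\varphi,\psi\} = \bar u^{-1}\, \overline{\{tf, g\}}, \qquad
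  \varphi \pm \psi = \bar u^{-1}\, \overline{tf \pm g} .
\]
By Lemma~\ref{lemm:rules}(i), $\varphi = \psi$ if and only if
$\img(tf - g) \in \C$, which is decidable.

\smallskip\noindent
\textbf{Kernels and cokernels} (l)--(o).
Write $\varphi = \bar s^{-1} \bar f$ and put $k := k_f$.
We claim that $\kappa := \bar k \bar s$ is a kernel of $\varphi$.
Clearly $\kappa \varphi = 0$.
If a fraction $\bar v^{-1} \bar g$ composes with $\kappa$ to zero, then
$\img g \cong \img(gk) \in \C$, so the fraction is zero. Thus $\kappa$ is a mono.

Now let $\tau \varphi = 0$ and write $\tau \bar s^{-1} = \bar t^{-1} \bar h$, so that
$\bar h \bar f = 0$.
Since $f$ is $c_k$ followed by a mono, $\img(h c_k) \cong \img(hf) \in \C$.
The Division Lemma therefore applies to $h$ and $k$, and $\bar t^{-1} (h/k)$ is the
required lift:
\[
  \bar t^{-1} (h/k)\, \kappa = \bar t^{-1} \bar h \bar s = \tau .
\]
Cokernels and their colifts follow by Remark~\ref{rmrk:duality}.

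\smallskip\noindent
\textbf{Lifts along monos and colifts along epis} (p), (q).
Let $\mu$ be a mono and let $\tau$ compose to zero with the cokernel epi of $\mu$.
Write $\mu = \bar s^{-1} \bar f$ and $\tau = \bar t^{-1} \bar h$.
From $\bar k_f \bar s \mu = 0$ we get $\bar k_f = 0$, that is, $\ker f \in \C$.
Since $\mu \bar c_f = 0$, the morphism $\bar c_f$ factors through the cokernel epi
of $\mu$. Hence $\tau \bar c_f = 0$, that is, $\bar h \bar c_f = 0$.
The Division Lemma therefore applies to $h$ and $f$, and $\bar t^{-1} (h/f)\, \bar s$
is the required lift:
\[
  \bar t^{-1} (h/f)\, \bar s\, \mu = \bar t^{-1} (h/f)\, \bar f
  = \bar t^{-1} \bar h = \tau .
\]
It is unique because $\mu$ is a mono.
Colifts along epis follow by Remark~\ref{rmrk:duality}.
\end{proof}

\begin{rmrk}
  The algorithms also work with the data structure of \cite{BL}.
  A Gabriel morphism in their sense is given by a zigzag
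  $\bar\imath^{-1} \bar g \bar\jmath^{-1}$ with $\imath$ a mono and $\jmath$ an epi,
  so it is a valid input.
  To return an output $\bar s^{-1} \bar f$ in this form, factor $s = e \imath$ into an
  epi and a mono, let $\jmath$ be the cokernel epi of $k_s f$, and let $g$ be the
  colift of $f \jmath$ along $e$.
  Then $e, \imath, \jmath \in \Sigma$, and $eg = f\jmath$ gives
  $\bar s^{-1} \bar f = \bar\imath^{-1} \bar g \bar\jmath^{-1}$.
\end{rmrk}

\begin{rmrk}
  The membership test for $\C$ is called only in the decisions (c) and (d).
  It cannot be dispensed with, since $M \in \C$ if and only if $\bar 1_M = 0$.
\end{rmrk}

\appendix

\section{$\A/\C$ is a pre-additive category} \label{sec:category}

In this appendix we justify the classical definition
\eqref{eq:hom}--\eqref{eq:comp}. A reader who accepts it may skip the appendix, which
contains no algorithm.
We avoid a direct check of associativity by van der Waerden's device of letting
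words act on their normal forms \cite{vdW}.
As usual, questions of size are settled by enlarging the universe.

Write $H(M,N)$ for the group \eqref{eq:hom} and $[f]$ for the class of $f$ in it.
Let $\B$ be the pre-additive category obtained from $\A$ by adjoining, through
generators and relations, an inverse for each $s \in \Sigma$.
In this appendix $f \mapsto \bar f$ denotes the additive functor $\A \to \B$.
By construction, the morphisms of $\B$ are integer combinations of zigzags, and every
additive functor on $\A$ that inverts $\Sigma$ extends to $\B$.
The homomorphisms $f \mapsto \bar\imath^{-1} \bar f \bar\jmath^{-1}$ commute with the
transition maps of \eqref{eq:hom}, so they define
$\lambda: H(M,N) \to \Hom_\B(M,N)$.

\begin{prop}
  The maps $\lambda$ are bijective and carry the rule \eqref{eq:comp} to the
  composition of $\B$. Hence $\A/\C$ is a well-defined pre-additive category and
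  $\A \to \A/\C$ is an additive functor.
\end{prop}
\begin{proof}
  Fix $M$. Then $H(M,-)$ is an additive functor on $\A$: a morphism $g: N \to L$ acts
  through the induced morphism $N/N' \to L/L'$, for any subobject $L' \in \C$ of $L$
  containing $g(N')$.
  This functor inverts each $s: N \to L$ in $\Sigma$.
  Indeed, as $L'$ runs through the subobjects of $L$ lying in $\C$, the $s^{-1}(L')$
  lie in $\C$ and are cofinal among the $N'$.
  Each induced $m: N/s^{-1}(L') \to L/L'$ is a mono, so $H(M,s)$ is injective.
  Any $h: M' \to L/L'$ factors through $m$ after restriction to
  $M'' := \ker(h c_m)$, and $M/M'' \in \C$ because $\coker m \in \C$.
  So $H(M,s)$ is surjective.

  Thus $\B$ acts on $H(M,-)$; write $x \cdot \varphi$ for the action.
  The equation $\lambda(x \cdot \varphi) = \lambda(x) \varphi$ holds for
  $\varphi = \bar g$ by the definitions. It then holds for inverses, composites and
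  integer combinations, hence for all $\varphi$.
  Taking $x = [1_M]$ shows that $\lambda$ is surjective.
  It is injective because
  \[
    [1_M] \cdot \lambda[f]
    = [1_M] \cdot \bar\imath^{-1} \bar f \bar\jmath^{-1}
    = [1_{M'}] \cdot \bar f \bar\jmath^{-1} = [f] .
  \]

  Finally, in the situation of \eqref{eq:comp}, factor $M_1 \to M \to M/M_0$ into an
  epi $e$ and a mono $m$, both in $\Sigma$.
  The morphisms $f'$ and $g'$ are defined by $uf = f'm$ and $eg' = gv$, where $u$ is
  the inclusion into $L'$ and $v$ is the projection from $N/N'$.
  Here $\coker u$ embeds in $\coker m$ and $\ker v$ is a factor object of $\ker e$,
  so $u, v \in \Sigma$.
  Therefore
  $\bar f \bar m^{-1} \bar e^{-1} \bar g = \bar u^{-1}\, \overline{f'g'}\, \bar v^{-1}$,
  which gives $\lambda[f]\, \lambda[g] = \lambda[f'g']$.
\end{proof}

\section{Constructively Abelian categories} \label{sec:axioms}

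We record the definition of \cite[Appendix~B]{BL}, keeping its lettering.

\begin{defn} \label{defn:constructive}
  An Abelian category is \textbf{constructively Abelian} if it is equipped with
  algorithms for the following tasks.
  \begin{itemize}
    \item (a), (b): constructing identities and composites.
    \item (c), (d): deciding membership in a $\Hom$-set and equality of two of its
      elements.
    \item (e)--(i): constructing sums, differences, zero morphisms and a zero object,
      where the first three give the Abelian group structure of the $\Hom$-sets.
    \item (j), (k): constructing $M_1 \oplus M_2$ with its projections
      $\pi_1, \pi_2$, and the pairing $\{\psi_1,\psi_2\}: N \to M_1 \oplus M_2$ of two
      morphisms $\psi_r: N \to M_r$.
    \item (l), (m): constructing a kernel $\kappa$ of any $\varphi$ and, for each
      $\tau$ with $\tau\varphi = 0$, the unique $\chi$ with $\chi\kappa = \tau$.
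    \item (n), (o): constructing a cokernel $\epsilon$ of any $\varphi$ and, for each
      $\eta$ with $\varphi\eta = 0$, the unique $\chi$ with $\epsilon\chi = \eta$.
    \item (p): for a mono $\mu$ and a $\tau$ that composes to zero with the cokernel
      epi of $\mu$, constructing the unique $\chi$ with $\chi\mu = \tau$.
    \item (q): for an epi $\epsilon$ and an $\eta$ that vanishes on the kernel of
      $\epsilon$, constructing the unique $\chi$ with $\epsilon\chi = \eta$.
  \end{itemize}
\end{defn}

The list is self-dual except for (j) and (k). Their duals are provided by the
injections $\{1,0\}$, $\{0,1\}$ and the copairing $\pi_1 f_1 + \pi_2 f_2$ of two
morphisms $f_r: M_r \to N$.
So the opposite of a constructively Abelian category is constructively Abelian.

\begin{thebibliography}{vdW48}

\bibitem[BL14]{BL}
M.~Barakat and M.~Lange-Hegermann,
\emph{Gabriel morphisms and the computability of Serre quotients with applications to
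coherent sheaves}, arXiv:1409.2028 (2014).

\bibitem[CK09]{CK}
X.-W.~Chen and H.~Krause,
\emph{Introduction to coherent sheaves on weighted projective lines},
arXiv:0911.4473 (2009).

\bibitem[Gab62]{Gab}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes},
Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[GZ67]{GZ}
P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory},
Springer, 1967.

\bibitem[Gut17]{Gut}
S.~Gutsche, \emph{Constructive category theory and applications to algebraic geometry},
Dissertation, Universit\"at Siegen, 2017.

\bibitem[GSP]{CAP}
S.~Gutsche, \O.~Skarts\ae terhagen and S.~Posur,
\emph{The CAP project: Categories, Algorithms, Programming}, software,
\texttt{homalg-project.github.io/CAP\_project}.

\bibitem[Pos19]{Pos}
S.~Posur, \emph{Methods of constructive category theory}, arXiv:1908.04132 (2019).

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks project},
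\texttt{stacks.math.columbia.edu}.

\bibitem[Tho11]{Tho}
S.~Thomas, \emph{On the $3$-arrow calculus for homotopy categories},
Homology Homotopy Appl. \textbf{13} (2011), no.~1, 89--119; arXiv:1001.4536.

\bibitem[vdW48]{vdW}
B.~L.~van der Waerden, \emph{Free products of groups},
Amer. J. Math. \textbf{70} (1948), 527--528.

\end{thebibliography}

\end{document}
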